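# Markovian Maximal Couplings of Elliptic Diffusions: a Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Kendall proved that if an elliptic diffusion is geodesically and stochastically complete, and admits a Markovian maximal coupling (MMC) from every pair in an open set of starting pairs, then its state space is a space form and its drift is a Killing vectorfield, plus a dilation in the flat case. We remove all three hypotheses. For an arbitrary smooth elliptic diffusion and a *single* pair of starting points, an MMC exists if and only if, after a polar set is filled in, the state space is a warped product with a space form as fibre, the drift is a vectorfield on the base plus a homothetic vectorfield on the fibre, and the two points lie in one fibre.

It follows that in dimension $d$ the pairs admitting an MMC form a set of Hausdorff dimension at most $2d-1$, unless the state space is a space form with a closed polar set removed and the drift is homothetic. The bound is sharp. This answers the question of Banerjee and Kendall about incomplete diffusions. On complete manifolds we also obtain a criterion involving only $d+1$ Lie derivatives of the metric.

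*Key words and phrases:* elliptic diffusion; Killing vectorfield; Markovian coupling; maximal coupling; polar set; reflection; rigidity; unique continuation; warped product.

## 1 Introduction

A *coupling* of two copies of a Markov process, started at $x_0$ and $y_0$, is a realisation $(X,Y)$ of both on one probability space. Its *coupling time* is $\tau=\inf\{s\ge0: X_t=Y_t\text{ for all }t\ge s\}$. Every coupling obeys

$$\mathbb P[\tau>t]\;\ge\;\sup_A\big|\mathbb P[X_t\in A]-\mathbb P[Y_t\in A]\big|,\tag{1}$$

and a coupling is *maximal* if equality holds for all $t>0$. Maximal couplings exist very generally (Griffeath, 1975; Pitman, 1976; Sverchkov and Smirnov, 1990), but their construction usually lets one process consult the future of the other.

A coupling is *Markovian* if this does not happen. Precisely, given the joint past $\mathcal F_s$, the processes $X_{s+\cdot}$ and $Y_{s+\cdot}$ must be copies of the Markov process started at $X_s$ and $Y_s$ respectively. We ask when a Markovian maximal coupling (MMC) exists.

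Hsu and Sturm (2013) showed that reflection gives the only MMC of Euclidean Brownian motions. Kuwada (2007, 2009) showed that a reflection symmetry is sufficient for an MMC of Riemannian Brownian motions and, under regularity conditions, necessary. Banerjee and Kendall (2017) treated general smooth elliptic generators, written as

$$L=\tfrac12\Delta+b$$

for a Riemannian metric $g$ and a drift vectorfield $b$ on a connected $d$-manifold $M$. They assumed that $(M,g)$ is complete, that the diffusion does not explode, and that an MMC exists from all pairs in some open subset of $M\times M$ (their *local perturbation condition*, LPC). Their main theorem is that $M$ is then $\mathbb S^d$, $\mathbb R^d$ or $\mathbb H^d$, and $b$ is a Killing vectorfield, plus a dilation in the flat case. Later work has turned to other processes (Banerjee and Kendall, 2016; Böttcher, 2017; Luo and Neel, 2024). We know of none that weakens these hypotheses for elliptic diffusions.

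Two problems remain. First, Banerjee and Kendall noted that the punctured sphere satisfies LPC. They asked whether it is typical of the incomplete case, and whether the completeness assumptions can be dispensed with. Second, for a single pair of points they obtained a functional equation for the drift, which they solved only in special cases, such as affine drifts and dimension one. This paper settles both problems, in terms of the following two notions.

**Definition 1 (Polar extension).** A Borel set is *polar* if Brownian motion, from any starting point, almost surely avoids it at all positive times. A *polar extension* of $(M,g,b)$ is a connected Riemannian manifold $\hat M$ containing $M$ as an open subset, such that $\hat M\setminus M$ is polar, the metric of $\hat M$ extends $g$, and $b$ extends smoothly to $\hat M$. We allow $\hat M=M$.

By a *space form* $\mathbb M$ of dimension $m$ we mean $\mathbb S^m$, $\mathbb R^m$ or $\mathbb H^m$, up to scale, if $m\ge1$, and the two-point space $\mathbb S^0$ if $m=0$. A vectorfield $V$ on $\mathbb M$ is *homothetic* if $\mathcal L_Vg_{\mathbb M}=2\lambda g_{\mathbb M}$ for a constant $\lambda$. Thus $V$ is Killing, except on $\mathbb R^m$, where it is a Killing vectorfield plus $\lambda x$.

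**Definition 2 (Skew product).** $(M,g,b)$ is a *skew product with fibre* $\mathbb M$ if the following hold.

- The group $\Lambda=\operatorname{Iso}(\mathbb M)$ acts smoothly on $M$ by isometries.
- The set $M^\circ$ of points not fixed by all of $\Lambda$ is equivariantly isometric to a non-empty warped product $(\Sigma\times\mathbb M,\ g_\Sigma+\varphi^2g_{\mathbb M})$, with $\varphi:\Sigma\to(0,\infty)$.
- On $M^\circ$ we have $b=b_\Sigma+V$, where $b_\Sigma$ is a vectorfield on $\Sigma$ and $V$ is a homothetic vectorfield on $\mathbb M$.

The *fibres* are the sets $\{\beta\}\times\mathbb M$.

The case $m=0$ is that of a reflection preserving $L$, and $m=d$ is the situation of Banerjee and Kendall. Rotationally symmetric diffusions have $m=d-1$.

Our main result, Theorem 12, says that **an MMC exists from $(x_0,y_0)$ if and only if some polar extension of $M$ is a skew product with $x_0$ and $y_0$ in one fibre.** No completeness or growth condition is imposed. Theorem 13 deduces the sharp rigidity statement of the abstract, which contains the main theorem of Banerjee and Kendall. Theorem 14 is the criterion in terms of Lie derivatives, and Corollary 15 lists all Euclidean examples.

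Section 2 constructs a moving mirror. The moving mirror and its equation of motion are due to Banerjee and Kendall, who built on Kuwada (2009). Their construction uses global heat kernel asymptotics and minimising geodesics, which can both fail without completeness. We use unique continuation instead, and need their idea of locating the mirror by Varadhan's formula only locally.

Section 3 shows that a mirror which really moves forces a warped product structure. The closest geometric results we know concern linear groups generated by reflections (Eaton and Perlman, 1977), discrete reflection groups on manifolds (Alekseevsky et al., 2007), and warped products arising from Hessian equations (He, Petersen and Wylie, 2015).

### 1.1 Conventions and standard results

The manifold $M$ has no boundary. The diffusion is the minimal one: it is continuous in the one-point compactification $M\cup\{\partial\}$ and is absorbed at $\partial$ at its lifetime $\zeta\le\infty$. Both sides of (1) are understood in $M\cup\{\partial\}$, and compactly supported functions vanish at $\partial$. The transition density $p(t,x,z)$ with respect to volume is smooth and positive. We write $\mathbb E_{s,x}$ for the diffusion started at $x$ at time $s$.

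By Girsanov's theorem and localisation, a smooth drift does not alter the class of polar sets. This class is closed under isometries and countable unions.

A *box* is a set $I\times B$, where $I$ is a bounded open interval and $B$ is a coordinate ball relatively compact in its chart. For $A\subset\mathbb R\times M$, we write $A_t$ for the slice at time $t$.

A *reflection* is an involutive isometry $R$ such that the complement of its fixed set (the *mirror*) consists of two disjoint non-empty open sets exchanged by $R$. At every fixed point, $-1$ is a simple eigenvalue of $dR$. Otherwise normal coordinates would give a path from some $x$ to $Rx$ avoiding the mirror.

We use the following facts.

**(F1)** *Unique continuation* (Saut and Scheurer, 1987, applied along chains of charts). If a smooth solution of $\partial_tw=L^*w$ on $(s,T)\times M$ vanishes on an open set $\mathcal O$, then $w(t,\cdot)\equiv0$ whenever $\mathcal O_t\ne\emptyset$.

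**(F2)** *Strong maximum principle* (Protter and Weinberger, 1984, Chapter 3). A non-negative solution on a box which vanishes at a point vanishes throughout the box at all earlier times.

**(F3)** *Local Varadhan formula* (Hsu, 1990; Bailleul and Norris, 2022, Theorem 1.2). Each point has a neighbourhood on which $2t\log p(t,x,z)\to-\operatorname{dist}(x,z)^2$ uniformly as $t\downarrow0$. Consequently, for $x,z$ in a smaller neighbourhood and *any* $y\in M$,

$$\operatorname{dist}(x,z)<\operatorname{dist}(y,z)\quad\Longrightarrow\quad p(t,y,z)<p(t,x,z)\ \text{ for all small }t.$$

Indeed, let $S$ be the sphere about $z$ of radius slightly larger than $\operatorname{dist}(x,z)$. The strong Markov property gives $p(t,y,z)\le\sup\{p(u,w,z):u\le t,\ w\in S\}$.

**(F4)** The density $p^B$ of the diffusion killed on leaving a coordinate ball $B$ is positive and vanishes at the boundary. For bounded $t$ it satisfies $p^B(t,x,z)\le Ct^{-d/2}e^{-|x-z|^2/Ct}$ (Aronson, 1968).

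**(F5)** *Isometries* (Myers and Steenrod, 1939; Kobayashi, 1972, Chapter II). None of the following needs completeness.

- A distance-preserving bijection between open subsets of Riemannian manifolds is smooth.
- $\operatorname{Iso}(M)$ is a second countable Lie group, whose Lie algebra consists of the complete Killing vectorfields.
- For any orthonormal frame $e$, the map $\gamma\mapsto d\gamma(e)$ embeds $\operatorname{Iso}(M)$ as a closed submanifold of the frame bundle. Hence isometries $\gamma_n$ have a convergent subsequence whenever $x_n$ and $\gamma_nx_n$ converge.
- Isometries and Killing vectorfields are determined by their 1-jets at one point. The zero set of a non-zero Killing vectorfield is a submanifold of codimension at least two.
- If $\dim\operatorname{Iso}(M)=d(d+1)/2$, then $M$ is a space form or a real projective space.

**(F6)** Let $R$ be an involution in a Lie group $G$ with Lie algebra $\mathfrak g$, and put $\mathfrak p(R)=\{\xi\in\mathfrak g:\operatorname{Ad}_R\xi=-\xi\}$. Using exponential coordinates, the involutions near $R$ are exactly

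$$R\exp\xi=\exp(-\xi/2)\,R\,\exp(\xi/2),\qquad \xi\in\mathfrak p(R)\text{ small}.$$

So the involutions form a closed submanifold of $G$, whose components are conjugacy classes under the identity component. We call the component through $R$ the *class* of $R$. It has dimension $\dim\mathfrak p(R)$.

### 1.2 The coupling time as an exit time

From here to the end of Section 2, $(X,Y)$ is a Markovian coupling from $x_0\ne y_0$ which attains equality in (1) for $0<t\le T$. Put

$$\alpha(t,z)=p(t,x_0,z)-p(t,y_0,z).$$

Decreasing $T$ if necessary, we assume that $\alpha(t,\cdot)$ takes both signs for every $t\in(0,T]$. Partition $(0,T)\times M$ into $D^+=\{\alpha>0\}$, $D^-=\{\alpha<0\}$ and the *interface* $Z=\{\alpha=0\}$.

The law of $X_t$ restricted to $\{\tau\le t\}$ is dominated by both marginal laws. By maximality it has the same mass as their minimum, so it equals their minimum. As in Banerjee and Kendall (2017), it follows that on $M$

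$$\mathbb P[X_t\in dz,\ \tau>t]=\alpha^+(t,z)\,dz,\qquad\mathbb P[Y_t\in dz,\ \tau>t]=\alpha^-(t,z)\,dz.\tag{2}$$

Define $\eta_X=\inf\{t>0:(t,X_t)\notin D^+\}$ and $\eta_Y=\inf\{t>0:(t,Y_t)\notin D^-\}$.

**Lemma 3.** *Almost surely $\eta_X=\tau\wedge\zeta_X\wedge T$ and $\eta_Y=\tau\wedge\zeta_Y\wedge T$.*

*Proof.* Suppose that $\tau<\zeta_X\wedge T$. Then $Y_\tau=X_\tau\in M$, and (2) gives $\alpha(q,Y_q)<0$ for rational $q\in(0,\tau)$. So $\alpha(\tau,X_\tau)\le0$. Hence $\eta_X\le\tau\wedge\zeta_X\wedge T$.

Fix $t<T$ and $\varepsilon\in(0,1)$. The open set $\mathcal O=\{(s,z):p(s,y_0,z)>(1-\varepsilon)p(s,x_0,z)\}$ contains $\{\alpha\le0\}$. Given $0<t_1<\dots<t_n<t$, decompose according to the *last* $i$ with $(t_i,X_{t_i})\in\mathcal O$, and apply the Markov property at $t_i$. Comparison with the same decomposition for $Y$ gives

$$(1-\varepsilon)\,\mathbb P\big[(t_i,X_{t_i})\in\mathcal O\text{ for some }i,\ X_t\in D^+_t\big]\le\mathbb P[Y_t\in D_t^+].$$

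Let the times become dense, and then let $\varepsilon\downarrow0$. We obtain $\mathbb P[\eta_X\le t,\ X_t\in D_t^+]\le\mathbb P[Y_t\in D_t^+]$, so that

$$\mathbb P[\eta_X>t]\ \ge\ \int_M\alpha^+(t,z)\,dz\ =\ \mathbb P[\tau\wedge\zeta_X>t].$$

With the first paragraph this proves the claim for $X$. The claim for $Y$ is symmetric. ∎

## 2 The moving mirror

We first show that, until the processes meet, $Y$ is a smooth function of $X$. The punctured sphere shows that this function need not be defined everywhere. We therefore extend it to the metric completion $\overline M$ of $M$, and use the extension to build a polar extension.

### 2.1 Recovering one process from the other

For $f\in C_c^\infty((0,T)\times M)$ put

$$u_f(s,y)=\mathbb E_{s,y}\int_s^Tf(t,X_t)\,dt,\qquad u_f(s,\partial)=0.$$

For $f\in C_c^\infty(D^+)$ and $(s,x)\in D^+$ put

$$v_f(s,x)=\mathbb E_{s,x}\int_{\eta^+}^Tf(t,X_t)\,dt,$$

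where $\eta^+$ is the first exit time of $(t,X_t)$ from $D^+$ after $s$. Both functions are smooth by parabolic regularity: $(\partial_s+L)u_f=-f$, while $v_f$ is bounded and has the mean value property in $D^+$.

**Lemma 4.** *For each $s\in(0,T)$, the functions $u_f(s,\cdot)$ with $f\in C_c^\infty(D^+)$ separate the points of $M$, and their differentials span every cotangent space. The same holds for $D^-$.*

*Proof.* Suppose that $u_f(s,y)=u_f(s,y')$ for all such $f$. Then $w(t,z)=p(t-s,y,z)-p(t-s,y',z)$ vanishes on $D^+\cap\{t>s\}$. This open set meets every slice with $s<t<T$, so $w\equiv0$ by (F1). Letting $t\downarrow s$ gives $y=y'$.

Suppose that $\xi\in T_yM$ annihilates all the differentials. The same argument applies to $w(t,z)=\langle\xi,\nabla_yp(t-s,y,z)\rangle$. Integrating against $h\in C_c^\infty(M)$ and letting $t\downarrow s$ gives $\langle\xi,\nabla h(y)\rangle=0$. So $\xi=0$. ∎

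**Lemma 5.** *Almost surely $\eta_X=\eta_Y=:\eta$. There are open sets $\Omega^\pm\subset D^\pm$ and a diffeomorphism $F(t,x)=(t,F_tx)$ from $\Omega^+$ to $\Omega^-$ such that, almost surely,*

$$(t,X_t)\in\Omega^+\quad\text{and}\quad Y_t=F_tX_t\qquad\text{for }0<t<\eta.$$

*Each $F_t$ is a local isometry, and*

$$\partial_tF_t+dF_t(b)=b\circ F_t.\tag{3}$$

*Moreover, if $(s,x)\in\Omega^+$, $t>0$ and $(s+t,z)\in D^-$, then*

$$p(t,x,z)\le p(t,F_sx,z).\tag{4}$$

*Proof.* **Step 1: a deterministic relation.** Let $f\in C_c^\infty(D^+)$. By Lemma 3, $Y$ avoids $D^+$ before $\tau$, and $X$ is dead from $\eta_X$ onwards if $\eta_X<\tau\wedge T$. Hence, on $\{s<\eta_X\}$,

$$\int_s^Tf(t,Y_t)\,dt=\int_{\tau\wedge T}^Tf(t,X_t)\,dt=\int_{\eta_X}^Tf(t,X_t)\,dt.$$

Since the coupling is Markovian, conditioning on $\mathcal F_s$ gives

$$u_f(s,Y_s)=v_f(s,X_s)\qquad\text{almost surely on }\{s<\eta_X\}.\tag{5}$$

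Take $s<s'<T$ and a non-zero $f\ge0$ supported in $D^+\cap\{t>s'\}$. Then $v_f(s,\cdot)>0$, because the diffusion can visit $D^-_{s'}$ and afterwards $\{f>0\}$. So (5) forces $Y_s\neq\partial$. Thus $\zeta_Y\ge\eta_X$, and Lemma 3 gives $\eta_Y\ge\eta_X$. By symmetry the two times are equal.

For $0\le h\in C_c^\infty(D^-)$ we have $h(t,X_t)\le h(t,Y_t)$ for all $t$, since $X$ avoids $D^-$ before $\tau$. Therefore

$$u_h(s,X_s)\le u_h(s,Y_s).\tag{6}$$

Let $C$ be the set of triples $(t,x,y)$, with $(t,x)\in D^+$ and $(t,y)\in D^-$, all of whose neighbourhoods are visited with positive probability by $(t,X_t,Y_t)$ during $(0,\eta)$. Almost surely this process stays in $C$ during $(0,\eta)$. By continuity, the relations (5) and (6) hold at every point of $C$.

By Lemma 4 and symmetry, $C$ is the graph of a time-preserving bijection $F$ between sets $\Omega^\pm\subset D^\pm$. Inequality (4) follows from (6).

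**Step 2: openness and smoothness.** Fix $(s,x,y)\in C$. Choose $f_1,\dots,f_d$ so that the $u_{f_i}(s,\cdot)$ are coordinates near $y$. The implicit function theorem provides a box $U=I\times B\subset D^+$ about $(s,x)$, an open set $W\ni y$ with $I\times W\subset D^-$, and a smooth map $\psi:U\to W$, such that $\psi(t,x')$ is the only $y'\in W$ solving

$$u_{f_i}(t,y')=v_{f_i}(t,x'),\qquad i=1,\dots,d.$$

Consider a subinterval of $(0,\eta)$ on which $(t,X_t)\in U$. On it, the open condition $Y_t\in W$ is equivalent to the closed condition $Y_t=\psi(t,X_t)$. So these conditions hold throughout the subinterval if they hold once.

Since $(s,x,y)\in C$, there is $s_1\in I$ with $\mathbb P[s_1<\eta,\ X_{s_1}\in B,\ Y_{s_1}\in W]>0$. Given $\mathcal F_{s_1}$, the process $X$ can stay in $B$ and be near any prescribed point of $B$ at any prescribed later time in $I$. The time $\eta$ cannot occur meanwhile. Hence $C$ contains the graph of $\psi$ over $U\cap\{t>s_1\}$.

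Now let $(t,x')\in U$ with $t\le s_1$, and pick $s_2\in I$ with $s_2>s_1$. By (2), with positive probability $t<\eta$, the point $X_t$ is near $x'$, and $X$ stays in $B$ until $s_2$. As $C$ is a graph, we then have $Y_{s_2}=\psi(s_2,X_{s_2})$, and therefore $Y_t=\psi(t,X_t)$. So $C$ contains the whole graph of $\psi$.

Thus $\Omega^+$ is open and $F$ is smooth. By symmetry the same is true of $\Omega^-$ and $F^{-1}$.

**Step 3: the equation.** Let $h\in C_c^\infty(M)$. Both $X$ and $Y$ are $L$-diffusions in the joint filtration. Comparing the drifts of the two sides of $h(Y_t)=h(F_tX_t)$ gives

$$(\partial_t+L)(h\circ F_t)=(Lh)\circ F_t\qquad\text{on }\Omega^+.$$

Applying this to $h$ and $h^2$ gives $|\nabla(h\circ F_t)|=|\nabla h|\circ F_t$, so $F_t$ is a local isometry. It therefore commutes with $\Delta$, and the remaining terms give (3). ∎

Conversely, Itô's formula shows that a smooth family of isometries satisfying (3) carries $L$-diffusions to $L$-diffusions.

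### 2.2 Extension to a global isometry

Put $\Omega=\Omega^+\cup\Omega^-$, and define $F$ on $\Omega^-$ to be the inverse of the map above. Then $F$ is an involution of $\Omega$, and the roles of $X$ and $Y$ are symmetric. Let $N=(D^+\cup D^-)\setminus\Omega$ be the exceptional set, which is relatively closed.

**Lemma 6.**

(i) *Every slice $N_s$ has zero volume. A diffusion started at time $s$ inside a box contained in $D^+\cup D^-$ almost surely avoids $N$ at all later times, until it leaves the box.*

(ii) *For almost every $t\in(0,T)$, the map $F_t$ extends to a locally 1-Lipschitz map $D_t^+\cup D_t^-\to\overline M$.*

We call the times in (ii) *good*.

*Proof.* (i) Say the box $I\times B$ lies in $D^+$. On $\{s<\eta\}$, the variable $X_s$ has positive density on $B$. Moreover $X$ avoids $N$ before $\eta$, and $\eta$ cannot precede the exit from the box. This proves the first assertion, and the second for almost every starting point. Applying the result at times $s'\downarrow s$ extends it to every starting point.

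(ii) We use the classical principle that a measure with bounded potential cannot live on a set which the process avoids. Fix a box $U=I\times B$ in $D^+\cup D^-$ and a compact $K\subset N\cap U$. We claim that the projection $K'$ of $K$ along the $x^1$-axis is Lebesgue null in the variables $(t,x^2,\dots,x^d)$.

Suppose not. Lift Lebesgue measure on $K'$ to a measure $\mu$ on $K$, by choosing the point of $K$ with least $x^1$ above each point of $K'$. Put

$$w(s,x)=\int_{\{t>s\}}p^B(t-s,x,z)\,\mu(dt,dz).$$

Integrating the bound (F4) over $z^2,\dots,z^d$ gives $w\le C'\int_0^{|I|}t^{-1/2}dt<\infty$. Also $(\partial_s+L)w=0$ off $K$, and $w$ vanishes on the lateral and terminal boundaries of $U$.

Start the diffusion at $(s,x)\in U$, with $s$ earlier than all times in $K$. By (i), $w(t,X_t)$ is a bounded martingale up to the exit from $U$, with terminal value zero. So $w(s,x)=0$, which contradicts $p^B>0$. This proves the claim.

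Apply the claim to every axis and to a countable cover of $D^+\cup D^-$ by boxes. By Fubini's theorem, for almost every $t$ and each of these boxes with $t\in I$, almost every line parallel to an axis misses $N_t\cap B$.

Fix such a $t$ and any $y\in M$. The function $1\wedge\operatorname{dist}(y,F_t(\cdot))$ is locally Lipschitz on $B\setminus N_t$, with gradient of norm at most one. It is absolutely continuous on almost every line parallel to an axis, so it lies in $W^{1,\infty}(B)$. It is therefore 1-Lipschitz on $B'\setminus N_t$ for every geodesically convex ball $B'\subset B$. Taking $y=F_tx'$ gives

$$\operatorname{dist}(F_tx',F_tx)\le\operatorname{dist}(x',x)$$

for $x,x'\notin N_t$ in a small convex ball. Since $N_t$ is null, the extension follows. ∎

**Lemma 7.** *If $(s,z)\in Z$, then $\operatorname{dist}(F_sx,z)\le\operatorname{dist}(x,z)$ for all $x\in\Omega_s$ sufficiently near $z$.*

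*Proof.* By symmetry we may take $x\in\Omega_s^+$. There are points $(s_n,z_n)\in D^-$ tending to $(s,z)$. Otherwise $\alpha\ge0$ near $(s,z)$, and (F2) and (F1) would give $\alpha(t,\cdot)\equiv0$ for some $t\in(0,s)$.

For large $n$ we have $(s_n,x)\in\Omega^+$, and (4) gives $p(t,x,z_n)\le p(t,F_{s_n}x,z_n)$ for all small $t$. By (F3), $\operatorname{dist}(F_{s_n}x,z_n)\le\operatorname{dist}(x,z_n)$. Let $n\to\infty$. ∎

**Lemma 8.** *For good $t$, the map $F_t$ extends to an involutive isometry of $\overline M$ fixing $Z_t$ pointwise. Its fixed set is the zero set of a continuous function $\delta$ satisfying $\delta\circ F_t=-\delta$.*

*Proof.* Define $F_t$ on $D_t^\pm$ by Lemma 6, and as the identity on $Z_t$. By Lemmas 6 and 7, the resulting map $M\to\overline M$ has pointwise Lipschitz constant at most one everywhere. So it does not lengthen curves, and it extends to a 1-Lipschitz self-map of $\overline M$. Its square is the identity on the dense set $\Omega_t\cup Z_t$. Hence it is an involutive isometry.

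Put $\delta=\pm\operatorname{dist}(\cdot,Z_t)$ on $D_t^\pm$ and $\delta=0$ on $Z_t$. Every path from $D_t^+$ to $D_t^-$ meets $Z_t$, so $\delta$ is 1-Lipschitz and extends to $\overline M$. The identity $\delta\circ F_t=-\delta$ holds on a dense set, and so everywhere. Thus fixed points are zeros of $\delta$. Conversely, zeros of $\delta$ lie in the closure of $Z_t$, and so are fixed. ∎

### 2.3 Filling in the manifold

**Theorem 9.** *There is a polar extension $\hat M$ of $M$, depending only on $L$, with the following property. For every coupling as in Section 1.2, there is a smooth curve $(F_t)_{0<t<T}$ of reflections of $\hat M$ such that*

$$(\partial_tF_t)\circ F_t=b-F_{t*}b,\qquad\lim_{t\downarrow0}F_tx_0=y_0.\tag{7}$$

*Proof.* **Step 1: the manifold.** Let $\Gamma$ be the group of isometries of $\overline M$ generated by the maps of Lemma 8, for all such couplings, from all starting pairs, and at all good times. Put

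$$\hat M=\bigcup_{\gamma\in\Gamma}\gamma M.$$

Being locally compact and dense, $M$ is open in $\overline M$. So $\hat M$ is open, connected and separable. By (F5), the Riemannian structures on the sets $\gamma M$ are compatible. Hence $\hat M$ is a Riemannian manifold on which $\Gamma$ acts by isometries. By Lemma 8, the generators of $\Gamma$ are reflections of $\hat M$.

**Step 2: the curve.** Fix a coupling, a time $t_0$, and an orthonormal frame $e$ at a point of $\Omega_{t_0}$. For $t$ near $t_0$, the frame $dF_t(e)$ depends smoothly on $t$. For good $t$, and hence for all $t$ near $t_0$, it lies in the closed submanifold $\operatorname{Iso}(\hat M)e$ of the frame bundle.

So the isometries attached to good times extend to a smooth curve $(F_t)_{0<t<T}$ in $\operatorname{Iso}(\hat M)$. By continuity this curve agrees with $F$ on $\Omega$ and consists of involutions. By (F6) these are all conjugate, so they are all reflections. Since $\eta>0$ and $Y_t=F_tX_t$ for $t<\eta$, distances in $\hat M$ satisfy

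$$\operatorname{dist}(F_tx_0,y_0)\le\operatorname{dist}(x_0,X_t)+\operatorname{dist}(Y_t,y_0)\longrightarrow0\qquad(t\downarrow0).$$

**Step 3: the drift.** Consider those $\gamma\in\operatorname{Iso}(\hat M)$ for which $b-\gamma_*b$ agrees, on the dense open set $M\cap\gamma M$, with a complete Killing vectorfield $c(\gamma)$ of $\hat M$. They form a group, with

$$c(\gamma\gamma')=c(\gamma)+\gamma_*c(\gamma').\tag{8}$$

For good $t$ the set $\Omega_t$ is dense, because $N_t$ is null and $Z_t$ lies in a mirror. So (3) shows that this group contains $F_t$, with $c(F_t)=(\partial_tF_t)\circ F_t$. It therefore contains $\Gamma$.

On $\gamma M$, the smooth vectorfield $\gamma_*b+c(\gamma)$ agrees with $b$ on a dense subset. These vectorfields patch together to extend $b$ to $\hat M$. Equation (7) now holds for all $t$ by continuity.

**Step 4: polarity.** Let $t$ be good and let $w=F_tx\notin M$, where $x\in M$. Then $x\notin Z_t$, so there is a box $U\subset D^+\cup D^-$ about $(t,x)$. The image $F(U)$ contains a box $I'\times B'$ of $\hat M$ about $(t,w)$.

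Any point of $U$ whose image is not in $(0,T)\times M$ belongs to $N$, and $F$ carries diffusions to diffusions. By Lemma 6(i), a diffusion on $\hat M$ started in $I'\times B'$ avoids $\hat M\setminus M$ at later times, until it leaves this box. Time-homogeneity and the Markov property at rational times show that $B'\setminus M$ is polar.

Countably many such balls cover $F_tM\setminus M$, so this set is polar. If $\gamma=\gamma_1\cdots\gamma_n$ is a product of generators, then

$$\gamma M\setminus M\subset\bigcup_{k=1}^n\gamma_1\cdots\gamma_{k-1}(\gamma_kM\setminus M)$$

is polar. Finally, countably many of the sets $\gamma M$ cover $\hat M$. ∎

## 3 Classification and rigidity

In Sections 3.1 and 3.2, $M$ is any connected Riemannian $d$-manifold with a smooth vectorfield $b$. We fix a closed subgroup $G\subset\operatorname{Iso}(M)$ with Lie algebra $\mathfrak g$, and a reflection $R\in G$. Let $\mathcal C$ be the class of $R$ in $G$, as in (F6), and let $m=\dim\mathcal C$.

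### 3.1 The geometry generated by a class of reflections

**Theorem 10.** *We have $m\le d$, and the group $\Lambda$ generated by $\mathcal C$ is the isometry group of a space form $\mathbb M$ of dimension $m$. Furthermore:*

- *$\mathcal C$ is the set of reflections of $\mathbb M$;*
- *the Lie algebra $\mathfrak h$ of $\Lambda$ contains $\mathfrak p(r)$ for every $r\in\mathcal C$;*
- *the orbits of $\Lambda$ are closed;*
- *the set $M^\circ$ of points not fixed by $\Lambda$ is equivariantly isometric to a warped product $(\Sigma\times\mathbb M,\ g_\Sigma+\varphi^2g_{\mathbb M})$.*

*If $m=d$ then $M=\mathbb M$.*

*Proof.* If $m=0$, take $\Lambda=\{1,R\}$ and let $\Sigma$ be one side of the mirror. Assume now that $m\ge1$, and write $\mathfrak p=\mathfrak p(R)$.

**Step 1: the Lie algebra.** Write $u\wedge w$ for the skew map $x\mapsto\langle w,x\rangle u-\langle u,x\rangle w$. Let $z$ be a point of the mirror of $R$, with unit normal $\nu$. Since $R_*\xi=-\xi$, each $\xi\in\mathfrak p$ has 1-jet

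$$(\xi(z),\nabla\xi(z))=(a\nu,\ \nu\wedge w),\qquad w\perp\nu.$$

In particular $m\le d$. If $\xi$ vanishes along the mirror, then differentiating along the mirror gives $w=0$, so $\xi=0$. We may therefore choose $z$ so that some element of $\mathfrak p$ is non-zero there.

The elements of $\mathfrak p$ vanishing at $z$ have jets $(0,\nu\wedge w)$, where $w$ ranges over an $(m-1)$-dimensional subspace $E'\subset\nu^\perp$. Put $E=\mathbb R\nu\oplus E'$. These elements generate a subalgebra $\mathfrak k\cong\mathfrak{so}(E)$. Its connected group, together with $R$, generates a group $K\subset G$ fixing $z$. The differentials at $z$ identify $K$ with $\mathrm O(E)$, acting trivially on $E^\perp$.

There is $\xi_\nu\in\mathfrak p$ with jet $(\nu,\nu\wedge w_0)$, where $w_0\perp E$. Transporting it by $K$ and scaling, we obtain for each $e\in E$ a vectorfield $\xi_e\in\mathfrak g$ with jet $(e,e\wedge w_0)$. The map $e\mapsto\xi_e$ is linear and $K$-equivariant. Define

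$$\mathfrak h=\mathfrak k\oplus\{\xi_e:e\in E\}.$$

Then $\mathfrak p\subset\mathfrak h$ and $[\mathfrak k,\mathfrak h]\subset\mathfrak h$. For $e\in E'$, the vectorfield $\xi_e$ is $R$-invariant, so $[\xi_\nu,\xi_e]\in\mathfrak p\subset\mathfrak h$. As $K$ is transitive on orthonormal pairs in $E$, it follows that $\mathfrak h$ is a subalgebra. It is generated by $\mathfrak p$, so it equals $\mathfrak p+[\mathfrak p,\mathfrak p]$, which is an ideal of $\mathfrak g$. Consequently $\mathfrak p(r)\subset\mathfrak h$ for all $r\in\mathcal C$.

Let $\Lambda_0$ be the connected Lie subgroup with algebra $\mathfrak h$. By (F6), the orbits of $\Lambda_0$ in $\mathcal C$ are open, so there is only one. The group generated by $\mathcal C$ is thus $\Lambda=\Lambda_0\cup R\Lambda_0$. Again by (F6), the Lie groups $\Lambda$ and $G$ induce the same topology on $\mathcal C$.

**Step 2: the orbits.** Let $\Sigma'$ be the component through $z$ of the fixed set of the compact group $K$. It is a closed totally geodesic submanifold. The representation of $K$ on $T_\beta M$ does not depend on $\beta\in\Sigma'$, up to isomorphism. So the normal space to $\Sigma'$ at $\beta$ is a copy of $E$. By equivariance, $e\mapsto\xi_e(\beta)$ is $\varphi(\beta)$ times an isometry onto this normal space, where $\varphi\ge0$ is continuous and $\varphi(z)=1$.

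If $\varphi(\beta)=0$, then $\Lambda$ fixes $\beta$. If $\varphi(\beta)>0$, we claim that the orbit $\Lambda\beta$ is a space form, and that the stabiliser of $\beta$ in $\Lambda$ is exactly $K$.

The orbit is a connected homogeneous $m$-manifold with isotropy $\mathrm O(m)$. By (F5) it is a space form, or $\mathbb{RP}^m$ with $m\ge2$. In the latter case $R$ would have a fixed point at which its differential is minus the identity on the $m$-dimensional tangent space of the orbit. This is impossible for a reflection of $M$.

If $m\ge2$, the orbit is therefore simply connected. So the stabiliser in $\Lambda_0$ is connected, with Lie algebra $\mathfrak k$, and the claim follows.

If $m=1$, suppose that $\exp(\ell\xi_\nu)$ fixes $\beta$. Then $\exp(\ell\xi_\nu)R$ belongs to $\mathcal C$, fixes $\beta$ and reverses $\xi_\nu(\beta)$. Being a reflection, it has the same 1-jet at $\beta$ as $R$. So $\exp(\ell\xi_\nu)=1$, and the claim follows again.

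Put $\mathbb M=\Lambda/K$, with the metric of the orbit of $z$. The action of $\Lambda$ on $\mathbb M$ is effective and transitive, with isotropy $\mathrm O(m)$. Hence $\Lambda=\operatorname{Iso}(\mathbb M)$, and $\mathcal C$ is the set of reflections of $\mathbb M$.

**Step 3: an isometric embedding.** Let $\Sigma$ be the component through $z$ of $\{\varphi>0\}\subset\Sigma'$. Define

$$\Psi:\Sigma\times\mathbb M\to M^\circ,\qquad\Psi(\beta,\gamma K)=\gamma\beta.$$

By Step 2, $\Psi$ is an equivariant local isometry for the metric $g_\Sigma+\varphi^2g_{\mathbb M}$, and the points $\Psi(\beta,q)$ and $q$ have the same stabiliser.

Suppose that $\Psi(\beta,q)=\Psi(\beta',q')$. Then $q$ and $q'$ have the same stabiliser. Either $q'=q$, whence $\beta'=\beta$, or $\mathbb M$ is a sphere and $q'=-q$.

In the second case take $r\in\mathcal C$ with $rq=-q$, and a path $(\beta_s)$ in $\Sigma$ from $\beta$ to $\beta'$. The path $\Psi(\beta_s,q)$ avoids the mirror of $r$. It joins $x=\Psi(\beta,q)$ to $\Psi(\beta',q)=r\Psi(\beta',-q)=rx$. This is impossible for a reflection. So $\Psi$ is injective.

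**Step 4: surjectivity.** Suppose that $x_n=\Psi(\beta_n,q_n)\to x\in M$. We show that $(q_n)$ is bounded, which is trivial if $\mathbb M$ is a sphere.

Otherwise, write the point symmetry of $\mathbb M$ about $q_n$ as a product of $m$ reflections fixing $q_n$. These reflections fix $x_n$. By (F5), along a subsequence of any given subsequence they converge in $G$, hence in the closed set $\mathcal C$, hence in $\Lambda$. So the point symmetries converge along that subsequence. But the point symmetry about $q_n$ moves a fixed origin $o\in\mathbb M$ by $2\operatorname{dist}(o,q_n)$. Thus $(q_n)$ is bounded. Taking $\beta_n$ constant shows that the orbits in the image of $\Psi$ are closed.

Passing to a subsequence, write $q_n=\gamma_nK$ with $\gamma_n\to\gamma$ in $\Lambda$. Then $\beta_n\to\gamma^{-1}x\in\Sigma'$. If $x\in M^\circ$, then $\varphi(\gamma^{-1}x)>0$, so $\gamma^{-1}x\in\Sigma$. The image of $\Psi$ is therefore both open and closed in $M^\circ$.

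The complement of $M^\circ$ lies in the zero set of $\xi_\nu$, which has codimension at least two. So $M^\circ$ is connected, and $\Psi$ is onto. Finally, if $m=d$ then $\Sigma$ is a point, and the orbit $M^\circ$ is open and closed in $M$. ∎

### 3.2 The admissible drifts

For any isometry $\gamma$ write $c(\gamma)=b-\gamma_*b$. The identity (8) holds for all isometries.

**Lemma 11.** *If $c(r)\in\mathfrak g$ for every $r\in\mathcal C$, then the action in Theorem 10 makes $(M,g,b)$ a skew product.*

*Proof.* Since $r_*c(r)=-c(r)$, we have $c(r)\in\mathfrak p(r)\subset\mathfrak h$. By (8), $c(\gamma)\in\mathfrak h$ for all $\gamma\in\Lambda$. If $m=0$, this says that $R$ preserves $b$, as required.

Let $m\ge1$. On $\Sigma\times\mathbb M$, the elements of $\mathfrak h$ are Killing vectorfields of $\mathbb M$ which do not depend on $\beta\in\Sigma$. So the component of $b$ along $\Sigma$ is $\Lambda$-invariant, and is therefore a vectorfield $b_\Sigma$ on $\Sigma$.

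The component $V_\beta$ of $b$ along $\{\beta\}\times\mathbb M$ satisfies $V_\beta-\gamma_*V_\beta=c(\gamma)$. Hence $V_\beta-V_{\beta'}$ is invariant under $\operatorname{Iso}(\mathbb M)$, and so vanishes. Write $V$ for the common value.

As $V-\gamma_*V$ is Killing, the symmetric tensor $\mathcal L_Vg_{\mathbb M}$ is invariant under $\operatorname{Iso}(\mathbb M)$. It is therefore a constant multiple of $g_{\mathbb M}$. ∎

### 3.3 The classification theorem

We return to an arbitrary smooth elliptic diffusion, and can now prove the main result.

**Theorem 12.** *Let $L=\frac12\Delta+b$ be a smooth elliptic generator on a connected manifold $M$, possibly incomplete and possibly explosive. For $x_0\ne y_0$ in $M$ the following are equivalent.*

(i) *An MMC exists from $(x_0,y_0)$.*

(ii) *Some Markovian coupling from $(x_0,y_0)$ attains equality in (1) for all sufficiently small $t>0$.*

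(iii) *Some polar extension $\hat M$ of $M$ is a skew product, with fibre of dimension $m\in\{0,\dots,d\}$, in which $x_0$ and $y_0$ lie in the same fibre.*

*The MMC is then unique in law, and is as follows. Let $r$ be the reflection of the fibre exchanging $x_0$ and $y_0$, let $\Phi_t$ be the flow of $V$, and let $F_t=\Phi_t\,r\,\Phi_{-t}\in\operatorname{Iso}(\mathbb M)$ act on $\hat M$. Then $Y_t=F_tX_t$ until the first time $\sigma$ at which $F_t$ fixes $X_t$, and $Y_t=X_t$ afterwards.*

*Proof.* Clearly (i) implies (ii).

**(ii) implies (iii).** Take $\hat M$ and $(F_t)$ from Theorem 9. Let $G$ be the closure in $\operatorname{Iso}(\hat M)$ of the group generated by the $F_t$. All the $F_t$ lie in one class $\mathcal C$ of $G$.

By (8), the set $\{\gamma\in G:c(\gamma)\in\mathfrak g\}$ is a subgroup. It is closed, because $\mathfrak g$ is finite-dimensional. By (7) it contains every $F_t$, so it is all of $G$. Lemma 11 now shows that $\hat M$ is a skew product.

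The points $F_tx_0$ lie in the closed orbit $\Lambda x_0$ and converge to $y_0\neq x_0$. So this orbit is a fibre containing both points.

**(iii) implies (i).** This is the reflection principle of Kuwada (2007), transported by a flow as in Banerjee and Kendall (2017). Each $\Phi_t$ is a homothety, so $F_t$ is a reflection of $\mathbb M$. Differentiation gives $(\partial_tF_t)\circ F_t=V-F_{t*}V$ on $\mathbb M$. Since $b_\Sigma$ is $\Lambda$-invariant, (3) holds on $\hat M^\circ$, and so on $\hat M$ by density.

Thus $F_tX_t$ is an $L$-diffusion from $y_0$ in the filtration of $X$, with the same lifetime $\zeta$ as $X$. By the strong Markov property at $\sigma$, the pair $(X,Y)$ in the statement is a Markovian coupling. As $\hat M\setminus M$ is polar, it is a coupling of diffusions on $M$.

Let $\mathbb M^+$ be the side of the mirror of $r$ containing $x_0$, and put $A_t=\Sigma\times\Phi_t\mathbb M^+$. Before $\sigma\wedge\zeta$ we have $X_t\in A_t$ and $Y_t\in F_tA_t$, and these sets are disjoint. From $\sigma\wedge\zeta$ onwards, $X=Y$. Hence

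$$\mathbb P[X_t\in A_t]-\mathbb P[Y_t\in A_t]=\mathbb P[\sigma\wedge\zeta>t]\ge\mathbb P[\tau>t],$$

which proves maximality.

**Uniqueness.** The probability $\mathbb P[\sigma\wedge\zeta>t]$ is positive for every $t$, since $X$ can stay close to the path $s\mapsto\Phi_sx_0$ in the fibre. So $\alpha(t,\cdot)$ has positive integral over $A_t$, and likewise negative integral over $F_tA_t$.

For any MMC we may therefore take $T$ arbitrarily large in Sections 1.2 and 2.1. Letting $T\to\infty$, Lemmas 3 and 5 give $\eta=\tau\wedge\zeta_X=\tau\wedge\zeta_Y$. If $\eta<\tau$, both processes would die at $\eta$ and coincide from then on, which is absurd. So $\tau=\eta=\eta_X$ is a functional of $X$. Before this time, (5) and Lemma 4 determine $Y_s$ from $X_s$ by a rule that does not depend on the coupling. ∎

### 3.4 Consequences

Let $P\subset M\times M$ be the set of pairs of distinct points from which an MMC exists.

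**Theorem 13.** *For every smooth elliptic diffusion on a connected $d$-manifold, exactly one of the following holds.*

(a) *$M$ is isometric to the complement of a closed polar set in a $d$-dimensional space form, and $b$ is the restriction of a homothetic vectorfield. Then $P$ contains every pair of distinct points, and the diffusion does not explode.*

(b) *$P$ has Hausdorff dimension at most $2d-1$, and each section $\{y:(x,y)\in P\}$ has Hausdorff dimension at most $d-1$.*

*In particular, LPC holds if and only if (a) holds.*

*Proof.* Take $\hat M$ from Theorem 9. Let $G$ be the closed group of isometries of $\hat M$ preserving the tensor $\mathcal L_bg$.

Let $(x,y)\in P$. The proof of Theorem 12 makes this same $\hat M$ a skew product with $x$ and $y$ in one fibre. So $y=rx$ for a reflection $r$ such that $c(r)=V-r_*V$ is a Killing vectorfield of $\hat M$. This means that $r\in G$.

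By (F5) and (F6), the reflections in $G$ form countably many classes $\mathcal C$. So $P$ is covered by countably many smooth images of the manifolds $\hat M\times\mathcal C$, under $(x,r)\mapsto(x,rx)$. Each section of $P$ is covered by smooth images of the manifolds $\mathcal C$. If every class has dimension at most $d-1$, then (b) follows.

Otherwise Theorem 10 shows that $\hat M$ is a space form and $G=\operatorname{Iso}(\hat M)$. Then $\mathcal L_bg$ is a constant multiple of $g$, which is the situation in (a).

In that situation Theorem 12, with $m=d$, applies to every pair, so (b) fails. There is no explosion, because the diffusion is either the image of Brownian motion under a flow of isometries, or a Euclidean diffusion with affine drift. ∎

The bounds in (b) are attained. For $b(x)=-|x|^2x$ on $\mathbb R^d$, alternative (a) fails, while $P$ contains all distinct pairs with $|x|=|y|$.

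A complete manifold has no proper polar extension. In that case existence can be tested without finding the skew product.

**Theorem 14.** *Suppose that $(M,g)$ is complete; the diffusion may explode. An MMC exists from $(x_0,y_0)$ if and only if some reflection of $M$ exchanges $x_0$ and $y_0$ and preserves the tensors*

$$\mathcal L_bg,\quad\mathcal L_b^2g,\quad\dots,\quad\mathcal L_b^{d+1}g.$$

*Proof.* Write $g_k=\mathcal L_b^kg$. In a skew product, $\mathcal L_b$ preserves the class of tensors $h+\chi g_{\mathbb M}$, where $h$ is a symmetric tensor on $\Sigma$ and $\chi$ is a function on $\Sigma$. So every $g_k$ is $\Lambda$-invariant, and necessity follows from Theorem 12.

Conversely, let $R$ be such a reflection. Let $G_k$ be the closed group of isometries preserving $g_0,\dots,g_k$. By completeness, its Lie algebra $\mathfrak g_k$ consists of all vectorfields $\xi$ with $\mathcal L_\xi g_j=0$ for $0\le j\le k$. For $\gamma\in G_{k+1}$ and $j\le k$,

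$$\mathcal L_{c(\gamma)}g_j=g_{j+1}-\gamma_*g_{j+1}=0,$$

so $c(\gamma)\in\mathfrak g_k$.

Write $\mathfrak p_k(\cdot)$ for the space in (F6) formed in $G_k$, and put $m_k=\dim\mathfrak p_k(R)$. Then $d\ge m_0\ge m_1\ge\dots\ge m_{d+1}\ge0$, so $m_k=m_{k+1}$ for some $k\le d$. For $r$ in the class of $R$ in $G_{k+1}$, it follows that

$$c(r)\in\mathfrak p_k(r)=\mathfrak p_{k+1}(r)\subset\mathfrak g_{k+1}.$$

By Lemma 11, $M$ is a skew product in which $x_0$ and $Rx_0=y_0$ share a fibre. Now apply Theorem 12. ∎

Finally we make the classification explicit in flat space. Banerjee and Kendall (2017) did this for affine drifts and for $d=1$.

**Corollary 15.** *Let $L=\frac12\Delta+b$ on $\mathbb R^d$, with $b$ smooth. An MMC exists from $(x_0,y_0)$ if and only if there are Cartesian coordinates $x=(x',x'')$, with $x_0'=y_0'$, in which one of the following holds for some skew-symmetric matrix $A$.*

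(a) *$x''\in\mathbb R^m$ with $m\ge1$, and $b(x)=\big(b'(x'),\ \lambda x''+Ax''+a\big)$ for a constant $\lambda$ and a constant vector $a$.*

(b) *$x''\in\mathbb R^{m+1}$ with $m\ge0$, $|x_0''|=|y_0''|$, and $b(x)=\big(b'(x',|x''|),\ h(x',|x''|)\,x''+Ax''\big)$ for $x''\ne0$, where $h$ is scalar.*

*Proof.* Both forms are skew products, so they admit an MMC.

Conversely, apply Theorem 12. The case $m=0$ is reflection in a hyperplane, which gives (b). For $m\ge1$, the vectorfields in Step 1 of the proof of Theorem 10 are

$$\xi_e(x)=e+(e\wedge w_0)(x-z).$$

If $w_0=0$, then $\Lambda$ is the Euclidean group of $E$, which gives (a). Otherwise $\xi_e(x)=(e\wedge w_0)(x-o)$ with $o=z-w_0/|w_0|^2$. Then $\Lambda$ is the orthogonal group of $E\oplus\mathbb Rw_0$ centred at $o$, which gives (b). ∎

## 4 Conclusion

For a smooth time-homogeneous elliptic diffusion, every Markovian maximal coupling is a reflection coupling in the fibre of a skew product. If the mirror moves at all, the fibre has positive dimension. If the starting pairs admitting an MMC form a set of dimension greater than $2d-1$, the fibre is the whole space. Incompleteness then contributes nothing beyond the removal of a polar set, so the punctured sphere is indeed the typical incomplete example.

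Our arguments leave three questions open.

1. Ellipticity enters through unique continuation and through the Riemannian isometry group. Is there a similar classification for hypoelliptic diffusions?
2. Time-homogeneity enters in the proof of polarity and in the analysis of the drift. What replaces Theorem 12 when the metric and drift depend on time?
3. Theorem 12 shows that equality in (1) on an initial interval already forces the skew product structure. Does equality at a single positive time suffice?
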